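\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Partitions without sequences at roots of unity]{The Andrews--Zagier asymptotics at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

In their work on bootstrap percolation, Holroyd, Liggett, and Romik \cite{HLR} considered independent events $\mathcal C_1,\mathcal C_2,\dots$ with $\mathbf P(\mathcal C_n)=1-q^n$, where $0<q<1$. Fix $k\ge2$, put
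\[K:=k(k+1),\]
and let $g_k(q)$ be the probability that each block of $k$ consecutive events contains one that occurs. They proved that $\log g_k(e^{-s})\sim-\pi^2/(3Ks)$ as $s\to0^+$.

The same function counts partitions. If $p_k(n)$ is the number of partitions of $n$ in which no $k$ consecutive integers all occur as parts, then
\[G_k(q):=\sum_{n=0}^\infty p_k(n)q^n=g_k(q)\prod_{n=1}^\infty\frac1{1-q^n}.\]
Thus $g_k$ is holomorphic in the unit disc. Andrews \cite{And} expressed $G_2$ as an infinite product times Ramanujan's mock theta function $\chi(q)$, and conjectured the leading asymptotic of $g_k(e^{-s})$ for every $k$. Kane and Rhoades \cite{KR} proved the conjecture. For $k=3$, Zagier found numerically a full expansion in powers of $s^{1/3}$, which was then established and generalized as follows.

\begin{theorem}[Bringmann, Parry, and Rhoades \cite{BPR}]\label{thm:BPR}
There are explicit numbers $\beta(j)$, with $\beta(0)=1$, such that for every $N\in\N$, as $s\to0^+$,
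\[g_k(e^{-s})=\frac1k\sqrt{\frac{2\pi}s}\,e^{-\frac{\pi^2}{3Ks}+\frac s{24}}\Bigg(\sum_{j=0}^{N-1}\beta(j)s^{\frac jk}+O\big(s^{\frac Nk}\big)\Bigg).\]
\end{theorem}

This describes $g_k$ at one point of the unit circle. For $k=2$, mock modularity describes it at every root of unity. Bringmann and Mahlburg \cite{BM} used this to find an asymptotic series for $p_2(n)$ with error $O(\log n)$, and Bridges and Bringmann \cite{BB} obtained an exact formula of Rademacher type. For $k\ge3$ we know of no earlier asymptotic formula at a root of unity other than $1$.

We find the expansion for every $k$ and every root of unity. Throughout, $\zeta$ is a primitive $c$-th root of unity and $q:=\zeta e^{-s}$. With $a:=\gcd(c,k)$ and $b:=\gcd(c,k+1)$, set
\[(d_0,d_1,L):=\begin{cases}(a,b,1)&\text{if }a\ge b,\\ \left(\frac ka,\frac{k+1}b,K\right)&\text{if }a<b.\end{cases}\]
Let $r$ be the order of $\zeta^L$, and for $j\in\{0,1\}$ put
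\[m_j:=\frac{k+j}{d_j},\qquad \eps:=(-1)^{d_0d_1-1},\qquad \eps_j:=\eps^{m_j},\qquad h:=Lr^2s.\]
We have $d_0\ge d_1$, with equality exactly if $\gcd(c,K)=1$ or $K\mid c$. Finally, for $\Re(v)>0$ define
\[U(v):=\frac{v^2}2+\frac{d_1}{m_1}\Li\left(\eps_1e^{-m_1v}\right)-\frac{d_0}{m_0}\Li\left(\eps_0e^{-m_0v}\right),\]
where $\Li$ is the dilogarithm. This function depends only on $k$ and $\gcd(c,K)$.

\begin{theorem}\label{thm:main}
For every $k\ge2$, every root of unity $\zeta$, and every $N\in\N$, the following hold as $s\to0^+$.
\begin{enumerate}
\item If $\gcd(c,K)=1$, then there is a root of unity $\omega$ such that
\[g_k(q)=\frac\omega k\sqrt{\frac{2\pi}{cs}}\,e^{-\frac{\pi^2}{3Kc^2s}+\frac s{24}}\Bigg(\sum_{j=0}^{N-1}\beta_\zeta(j)s^{\frac jk}+O\big(s^{\frac Nk}\big)\Bigg).\]
Here $\beta_\zeta(0)=1$, and $\beta_\zeta(j)\in\frac{(kc^2)^{j/k}}{\Gamma(1-j/k)}\Q(\zeta)$ is given by \eqref{eq:beta}.
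\item If $K\mid c$, then there are a root of unity $\omega$ and a $\delta>0$ such that
\[g_k(q)=\omega\sqrt{\frac{2\pi}{cs}}\,e^{-\frac{\pi^2}{6c^2s}+\frac s{24}}\left(1+O\big(e^{-\frac\delta s}\big)\right).\]
\item If $d_0>d_1$ and $\eps_0=-1$, then $U'$ has a unique positive zero $v_0$, and
\[g_k(q)=e^{\frac{U(v_0)}h}\Bigg(\sum_{j=0}^{N-1}\alpha_{v_0}(j)s^j+O\left(s^N\right)\Bigg).\]
\item If $d_0>d_1$ and $\eps_0=1$, then $U'$ has a unique zero $v_0$ with $\Re(v_0)>0$ and $0<\Im(v_0)<\pi/m_0$. We have $\Im U(v_0)>0$ and
\[g_k(q)=\sum_{v\in\{v_0,\overline{v_0}\}}e^{\frac{U(v)}h}\Bigg(\sum_{j=0}^{N-1}\alpha_v(j)s^j+O\left(s^N\right)\Bigg).\]
\end{enumerate}
In {\rm(3)} and {\rm(4)}, the $\alpha_v(j)$ are algebraic numbers given by \eqref{eq:alpha}, and $\alpha_v(0)\ne0$ whenever $c\mid K$.
\end{theorem}

\begin{remarks}
(i) The case $\zeta=1$ is Theorem \ref{thm:BPR}. Our proof does not use \cite{BPR} or \cite{KR}.

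(ii) In case (2), the radial limit of $G_k$ at $\zeta$ exists and is a root of unity.

(iii) The oscillating case (4) never occurs for $k=2$, but it occurs for every $k\ge3$. At $\zeta=-1$ it occurs exactly if $k\equiv0,1\pmod4$. For $k=c=3$ one has $e^{v_0}=i\sqrt3$, and classical dilogarithm evaluations give
\[g_3(\zeta e^{-s})=e^{-\frac{\pi^2}{108s}}\left(C_+e^{\frac{5iV}{36s}}+C_-e^{-\frac{5iV}{36s}}+O(s)\right),\qquad C_\pm\ne0,\]
where $V=2\Im\Li(e^{\pi i/3})=2.0298\ldots$ is the hyperbolic volume of the figure-eight knot complement.

(iv) The expansions in (3) and (4) hold for all $c$, and \eqref{eq:alpha0} expresses $\alpha_v(0)$ as a finite sum. The divisors of $K$ realize all possible functions $U$. For $c\nmid K$ we do not prove that this sum is nonzero, so there we do not exclude that $g_k$ is smaller than the displayed exponential.
\end{remarks}

Given the behavior at all roots of unity, one would hope to extend the formulas of \cite{BM,BB} to all $k$. The oscillation prevents this. By a \emph{Rademacher term} we mean a sequence, defined for large $n$, of the form
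\begin{equation}\label{eq:Rterm}
\xi^{-n}(n+n_0)^\lambda\int_0^Te^{w\sqrt{n+n_0}}\,d\mu(w),
\end{equation}
where $\xi$ is a root of unity, $n_0,\lambda\in\R$, and $\mu$ is a finite complex measure on $[0,T]$. By Poisson's integral for the $I$-Bessel function, each term of Rademacher's series for the partition function, and of the series in \cite{BM,BB}, is a finite sum of Rademacher terms up to a polynomially bounded error. Truncating the series in \cite{BM}, one sees that for every $\delta>0$ a finite sum of Rademacher terms equals $p_2(n)+O(e^{\delta\sqrt n})$.

\begin{theorem}\label{thm:noRad}
If $k\ge3$, then no finite sum of Rademacher terms equals
\[p_k(n)+O\Big(e^{\frac{\sqrt n}{2k}}\Big).\]
\end{theorem}

Our method is to write Andrews' double series as a single Gaussian integral. This is a variant of the constant term method of Meinardus, see \cite{Zag}. Garoufalidis and Zagier \cite{GZ} found expansions of Nahm sums at roots of unity, and we use their expansion of the $q$-Pochhammer symbol. Their theorem relies on a real saddle point coming from positivity, and does not cover the alternating series for $g_k$. Complex saddle points, and the number $\Im\Li(e^{\pi i/3})$, appear in the work of Folsom, Males, Rolen, and Storzer \cite{FMRS} on a different $q$-series. The main difficulty here is that $U$ has infinitely many critical points in general, and the dominant ones must be identified for all $k$ and $c$ at once.

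In Section \ref{sec:notation} we collect facts on $q$-series, and in Section \ref{sec:integral} we derive the integral. Section \ref{sec:degenerate} treats the case $d_0=d_1$. Section \ref{sec:saddle} locates the saddle points for $d_0>d_1$, and Section \ref{sec:proofs} completes the proofs.

\section{Notation and Preliminary Results}\label{sec:notation}

We write $(z;p)_n:=\prod_{j=0}^{n-1}(1-zp^j)$, also for $n=\infty$, and $[t^n]$ for the coefficient of $t^n$. Logarithms, powers, and $\Li$ are principal branches unless stated otherwise. Implied constants may depend on $k$, $\zeta$, and $N$, and $\delta$ is a positive constant that may change from line to line. We put
\[v=x+iy,\qquad u(v):=\Re U(v),\qquad z_j:=\eps_je^{-m_jv}.\]
Then $U$ is continuous up to the imaginary axis, and
\begin{equation}\label{eq:Uprime}
U'(v)=v+d_1\log(1-z_1)-d_0\log(1-z_0),\qquad U''(v)=\frac{k+1}{1-z_1}-\frac k{1-z_0}.
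\end{equation}
On that axis we use, for $\theta\notin2\pi\Z$,
\begin{equation}\label{eq:arg}
\arg\left(1-e^{-i\theta}\right)=\frac{\pi-\theta}2+\pi\left\lfloor\frac\theta{2\pi}\right\rfloor.
\end{equation}

Andrews \cite{And} (see \cite{BLM} for other proofs) showed that
\begin{equation}\label{eq:Andrews}
g_k(q)=\sum_{l,j\ge0}\frac{(-1)^lq^{\frac K2(l+j)^2+\frac{(k+1)j(j+1)}2}}{(q^k;q^k)_l\,(q^{k+1};q^{k+1})_j}.
\end{equation}
We also need Euler's identities
\begin{equation}\label{eq:Euler}
\frac1{(z;p)_\infty}=\sum_{n=0}^\infty\frac{z^n}{(p;p)_n},\qquad (z;p)_\infty=\sum_{n=0}^\infty\frac{(-z)^np^{\frac{n(n-1)}2}}{(p;p)_n}.
\end{equation}

Now let $\rho$ be a primitive $\ell$-th root of unity and $p=\rho e^{-\tau}$ with $\tau\to0^+$. The transformation law of the $\eta$-function \cite{Rad} gives
\begin{equation}\label{eq:eta}
(p;p)_\infty=\nu(\rho)\sqrt{\frac{2\pi}{\ell\tau}}\,e^{-\frac{\pi^2}{6\ell^2\tau}+\frac\tau{24}}\left(1+O\big(e^{-\frac\delta\tau}\big)\right),
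\end{equation}
where $\nu(e^{2\pi ij/\ell}):=e^{-\pi i\mathfrak s(j,\ell)}$ and $\mathfrak s(j,\ell)\in\Q$ is the Dedekind sum. The following lemma is a form of \cite[Lemma 2.1]{GZ}; see also \cite{FMRS}.

\begin{lemma}\label{lem:poch}
Uniformly on compact subsets of $\{z:z^\ell\notin[1,\infty)\}$, we have
\[(z;p)_\infty=e^{-\frac{\Li(z^\ell)}{\ell^2\tau}}D_\rho(z)\Bigg(1+\sum_{n=1}^{N-1}R_n(z)\tau^n+O\left(\tau^N\right)\Bigg),\]
where $D_\rho(z):=\prod_{j=0}^{\ell-1}(1-\rho^jz)^{\frac12-\frac j\ell}$ and the $R_n\in\Q(\rho)(z)$ are holomorphic on this set.
\end{lemma}

\begin{proof}
For each $0\le j<\ell$, apply Euler--Maclaurin summation to $\sum_{n\ge0}\log(1-\rho^jze^{-(n\ell+j)\tau})$. Using $\sum_j\Li(\rho^jz)=\Li(z^\ell)/\ell$, we get the uniform expansion
\[\log(z;p)_\infty\sim-\frac{\Li(z^\ell)}{\ell^2\tau}+\sum_{n\ge1}\frac{(-\ell\tau)^{n-1}}{n!}\sum_{j=0}^{\ell-1}B_n\left(\frac j\ell\right)\operatorname{Li}_{2-n}(\rho^jz),\]
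with $B_n$ the Bernoulli polynomials. The term $n=1$ is $\log D_\rho(z)$, and the later ones are rational in $z$.
\end{proof}

\section{The Integral Representation}\label{sec:integral}

In this section, we express $g_k$ by integrals with phase $U$. There are two ways to reduce \eqref{eq:Andrews} to one variable, and $L$ records which one we take. Define
\[
\begin{array}{c|c|c|c|c}
&A(t)&\psi(n)&\kappa&\Pi(t)\\ \hline
L=1&\dfrac{(t^k;q^k)_\infty\rule{0pt}{2.8ex}}{(t^{k+1};q^{k+1})_\infty}&\zeta^{\frac{n(n+1)}2}&\frac12&\dfrac{D_{\zeta^k}(t^k)}{D_{\zeta^{k+1}}(t^{k+1})}\\[3ex]
L=K&\dfrac{(tq^{k+1};q^{k+1})_\infty}{(t;q^k)_\infty}&(-1)^n\zeta^{\frac{Kn^2}2}&0&\dfrac{D_{\zeta^{k+1}}(t)}{(1-t)D_{\zeta^k}(t)}
\end{array}
\]
In both cases $\psi(n+n')=\psi(n)\psi(n')\zeta^{Lnn'}$. Moreover $\psi(r)=\eps$. For $L=1$ this holds since $c$ and $ab$ have the same parity. For $L=K$ we have $Kr=cd_0d_1$ and $\gcd(r,d_0d_1)=1$. So either $d_0d_1$ is even, $r$ is odd, and $\zeta^{Kr^2/2}=1$, or $d_0d_1$ is odd, $c$ is even, and $\zeta^{Kr^2/2}=(-1)^r$.

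It follows that $\psi(n+r)=\eps\psi(n)$, and hence
\[\psi(n)=\sum_{\xi^r=\eps}\gamma(\xi)\xi^n,\qquad\text{where}\qquad\gamma(\xi):=\frac1r\sum_{n=0}^{r-1}\psi(n)\xi^{-n}.\]
These are quadratic Gauss sums, and $\sqrt r\,\gamma(\xi)$ is a root of unity. Shifting $n$ shows that
\begin{equation}\label{eq:gamma}
\gamma(\zeta\xi)=\xi^{-1}\gamma(\xi)\qquad\text{if }L=1.
\end{equation}
For $\xi^r=\eps$, set
\[f_\xi(v):=\gamma(\xi)\,e^{\frac{v^2}{2h}-\frac{\kappa v}r}A\left(\xi e^{-\frac vr}\right).\]

\begin{lemma}\label{lem:integral}
For every $x_0>0$,
\begin{equation}\label{eq:integral}
g_k(q)=\frac{e^{\kappa^2s/2}}{i\sqrt{2\pi h}}\sum_{\xi^r=\eps}\int_{x_0-i\infty}^{x_0+i\infty}f_\xi(v)\,dv.
\end{equation}
Uniformly for $\Re(v)\ge x_0$, we have, with $t=\xi e^{-v/r}$,
\begin{equation}\label{eq:fasymp}
f_\xi(v)=e^{\frac{U(v)}h}\gamma(\xi)e^{-\frac{\kappa v}r}\Pi(t)\Bigg(\sum_{n=0}^{N-1}S_n(t)s^n+O\left(s^N\right)\Bigg),
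\end{equation}
where $S_0=1$ and the $S_n\in\Q(\zeta)(t)$ are holomorphic for $|t|<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Andrews} and \eqref{eq:Euler},
\[g_k(q)=\sum_{n=0}^\infty\psi(n)e^{-\frac{Ls}2(n^2+2\kappa n)}[t^n]A(t).\]
For $L=K$ this comes from collecting the terms with $l+j=n$. For $L=1$ we collect those with $kl+(k+1)j=n$, noting that the exponent of $q$ in \eqref{eq:Andrews} is then $\frac12n(n+1)+\frac12kl(l-1)$. Now insert the expansion of $\psi$ and
\[e^{-\frac{Ls}2(n+\kappa)^2}=\frac1{i\sqrt{2\pi h}}\int_{x_0-i\infty}^{x_0+i\infty}e^{\frac{v^2}{2h}-\frac{(n+\kappa)v}r}dv.\]
Since $A$ is holomorphic for $|t|<1$, we may sum under the integral, which gives \eqref{eq:integral}.

For \eqref{eq:fasymp}, apply Lemma \ref{lem:poch} to the two products in $A$. If $L=K$, first write the numerator as $(t;q^{k+1})_\infty/(1-t)$. In both cases, the numerator has $z^\ell=z_0$ and $\ell^2\tau=hm_0/d_0$, and the denominator has $z^\ell=z_1$ and $\ell^2\tau=hm_1/d_1$.
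\end{proof}

\section{The Degenerate Roots of Unity}\label{sec:degenerate}

In this section, we assume that $d_0=d_1=1$, so that $m_0=k$, $m_1=k+1$, and $\eps=1$. Either $L=1$ and $\gcd(c,K)=1$, or $L=K$ and $K\mid c$. We move the contour into the left half-plane through the strip
\[\mathcal S:=\left\{v:|y|<\tfrac{2\pi}{k+1}\right\}.\]

\begin{lemma}\label{lem:strip}
The function $U$ continues analytically to $\mathcal S$. With $U_\infty:=-\frac{\pi^2}{3K}$, we have
\begin{equation}\label{eq:Uleft}
U(v)=U_\infty+\frac{\Li(e^{kv})}k-\frac{\Li(e^{(k+1)v})}{k+1}\qquad(v\in\mathcal S,\ x\le0).
\end{equation}
If $L=1$, then each $f_\xi$ is holomorphic in $\mathcal S$, and $f_\xi\ll e^{u/h}$ on compact subsets. If $L=K$, then the same holds in $\mathcal S\setminus\{0\}$, and the only pole is a simple pole of $f_1$ at $0$.
\end{lemma}

\begin{proof}
Splitting the products and cancelling one common factor, we obtain, for $L=1$ and $L=K$ respectively,
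\[A(t)=\frac{\prod_{\rho^k=1,\,\rho\ne1}(\rho t;q)_\infty}{\prod_{\rho^{k+1}=1,\,\rho\ne1}(\rho t;q)_\infty},\qquad A(t)=\frac1{1-t}\,\frac{\prod_{j=1}^{k-1}(tq^{(k+1)j};q^K)_\infty}{\prod_{j=1}^k(tq^{kj};q^K)_\infty}.\]
Each factor $(z;q^L)_\infty$ has $\ell=r$ and $\ell^2\tau=h$. Up to a positive factor $1+O(s)$, we have $z^r=\rho'e^{-v}$, where $\rho'$ runs through the nontrivial $k$-th roots of unity in the numerator and the nontrivial $(k+1)$-th roots in the denominator. For $v\in\mathcal S$ this is never positive. So the factors do not vanish, and Lemma \ref{lem:poch} applies to them. It gives the bound with the holomorphic function
\[\frac{v^2}2+\sum_{\rho^{k+1}=1,\,\rho\ne1}\Li(\rho e^{-v})-\sum_{\rho^k=1,\,\rho\ne1}\Li(\rho e^{-v})\]
in place of $U$, and this function equals $U$ for $x>0$. Finally, both sides of \eqref{eq:Uleft} have derivative $\log\frac{1-e^{(k+1)v}}{1-e^{kv}}$ on the negative real axis, and both equal $-\frac{\pi^2}{6K}$ at $0$.
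\end{proof}

For $R>0$, let $\mathcal H_R$ be the polygonal path through
\[x_0-i\infty,\quad x_0-\tfrac{\pi i}k,\quad -R-\tfrac{\pi i}k,\quad -R+\tfrac{\pi i}k,\quad x_0+\tfrac{\pi i}k,\quad x_0+i\infty.\]
The next lemma shows that only its left end matters.

\begin{lemma}\label{lem:hankel}
For $x\le0$ we have $u(x\pm\frac{\pi i}k)\le U_\infty-\frac1{2K}e^{kx}$. If $x_0>0$ is fixed and small, and $0<R_0\le R$ with $R_0$ fixed, then the part of $\mathcal H_R$ with $x>-R_0$ contributes $O(e^{(U_\infty-\delta)/h})$ to $\int f_\xi\,dv$.
\end{lemma}

\begin{proof}
Since $\Re\Li(z)\ge\Li(-|z|)$ for $|z|\le1$, equation \eqref{eq:Uleft} gives
\[u\left(x\pm\tfrac{\pi i}k\right)-U_\infty\le\frac{\Li(-e^{kx})}k-\frac{\Li(-e^{(k+1)x})}{k+1}\le\frac{\Li(-e^{kx})}K\le-\frac{e^{kx}}{2K}.\]
By \eqref{eq:Uprime} and \eqref{eq:arg}, for $y>0$ outside a discrete set,
\[-\frac d{dy}u(iy)=\Im U'(iy)=\frac y2+\pi\left(\left\lfloor\frac{(k+1)y}{2\pi}\right\rfloor-\left\lfloor\frac{ky}{2\pi}\right\rfloor\right)\ge\frac y2.\]
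Also $u(x+iy)\to u(iy)$ uniformly in $y$ as $x\to0^+$. So for small $x_0$, we have $u\le U_\infty-\delta(1+y^2)$ on the part of $\mathcal H_R$ in question. Now use \eqref{eq:fasymp} and Lemma \ref{lem:strip}.
\end{proof}

If $K\mid c$, then the pole at $0$ gives the main term.

\begin{proposition}\label{prop:two}
Theorem \ref{thm:main} {\rm(2)} holds with $\omega=\sqrt r\,\gamma(1)\nu(\zeta^{k+1})/\nu(\zeta^k)$.
\end{proposition}

\begin{proof}
Here $c=Kr$, so $U(0)/h=-\pi^2/(6c^2s)$. Move the contour in \eqref{eq:integral} to $\mathcal H_R$, with $R$ fixed. Since $U_\infty<U(0)$, equation \eqref{eq:Uleft} shows that $u\le U(0)-\delta$ on the segment $x=-R$ if $R$ is large. By Lemmas \ref{lem:strip} and \ref{lem:hankel}, the new integrals are $O(e^{(U(0)-\delta)/h})$. The residue of $f_1$ at $0$ contributes
\[\gamma(1)\sqrt{\frac{2\pi}{Ks}}\,\frac{(q^{k+1};q^{k+1})_\infty}{(q^k;q^k)_\infty}\]
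to $g_k(q)$, and \eqref{eq:eta} finishes the proof.
\end{proof}

Now let $\gcd(c,K)=1$, so that $r=c$ and $h=c^2s$. Define $F$ and $\varphi_n$ by
\[F(w):=\frac{(q^{k+1}w^{k+1};q^{k+1})_\infty}{(q^kw^k;q^k)_\infty}=:e^{\frac{w^{ck}}{kh}}\sum_{n=0}^\infty\varphi_n(s)w^n.\]
By \eqref{eq:Euler}, each $\varphi_n(s)$ is a Laurent series in $s$ with coefficients in $\Q(\zeta)$, and $\varphi_0=1$.

\begin{proposition}\label{prop:one}
Theorem \ref{thm:main} {\rm(1)} holds with $\omega=\sqrt c\,\gamma(1)\nu(\zeta^k)^2/\nu(\zeta^{k+1})^2$ and
\begin{equation}\label{eq:beta}
\beta_\zeta(j)=\sum_{\substack{0\le m\le(k+1)j\\ m\equiv j\,(\mathrm{mod}\,k)}}\frac{(kc^2)^{\frac mk}}{\Gamma\left(1-\frac mk\right)}\big[s^{\frac{j-m}k}\big]\varphi_{cm}(s).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:poch}, uniformly on compact subsets of the unit disc,
\begin{equation}\label{eq:Fsize}
\log|F(w)|=\frac1h\Re\left(\frac{\Li(w^{ck})}k-\frac{\Li(w^{c(k+1)})}{k+1}\right)+O(1).
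\end{equation}

We first show that $\mathcal E_\xi(v):=f_\xi(v)/F(\xi^{-1}e^{v/c})$ is nearly constant. With $\vartheta(z;p):=(z;p)_\infty(p/z;p)_\infty$, we have
\[\mathcal E_\xi(v)=\gamma(\xi)e^{\frac{v^2}{2h}-\frac v{2c}}B\left(\xi e^{-\frac vc}\right),\qquad B(t):=\frac{\vartheta(t^k;q^k)}{\vartheta(t^{k+1};q^{k+1})}.\]
From $\vartheta(pz;p)=-z^{-1}\vartheta(z;p)$ we get $B(qt)=tB(t)$. Together with \eqref{eq:gamma}, this gives
\begin{equation}\label{eq:period}
\mathcal E_{\zeta\xi}(v+cs)=\mathcal E_\xi(v).
\end{equation}
So $\mathcal E_\xi$ has period $h$. It is holomorphic in $\mathcal S$ for $x<0$, and hence in all of $\mathcal S$. Fix $y'$ with $\frac\pi k<y'<\frac{2\pi}{k+1}$. Lemma \ref{lem:strip} and \eqref{eq:Fsize} give $\mathcal E_\xi\ll e^{U_\infty/h}$ for $-2\le x\le-1$ and $|y|\le y'$. Therefore the coefficient of $e^{2\pi inv/h}$ in its Fourier series is $O(e^{(U_\infty-2\pi|n|y')/h})$. By \eqref{eq:period}, the constant term is independent of $\xi$. Thus
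\[\mathcal E_\xi(v)=\mathcal E_1(0)+O\big(e^{\frac{U_\infty-\delta}h}\big)\qquad\left(|y|\le\tfrac\pi k\right).\]
By \eqref{eq:eta},
\[\mathcal E_1(0)=\gamma(1)\frac k{k+1}\frac{(q^k;q^k)_\infty^2}{(q^{k+1};q^{k+1})_\infty^2}=\frac\omega{\sqrt c}\,e^{\frac{U_\infty}h-\frac s{12}}\left(1+O\big(e^{-\frac\delta s}\big)\right).\]

Next, move the contour in \eqref{eq:integral} to $\mathcal H_R$ with $e^{-kR}=kh$. Lemma \ref{lem:hankel} disposes of the part with $x>-1$. On the rest, \eqref{eq:Fsize} and Lemma \ref{lem:hankel} give $F(\xi^{-1}e^{v/c})\ll\exp(-\delta e^{kx}/h)$. Hence we may replace $\mathcal E_\xi$ by $\mathcal E_1(0)$ and keep only the part $\mathcal H'$ on which $e^x\le\frac12h^{1/(k+1)}$. The relative errors are smaller than any power of $s$. Summing over $\xi$ keeps the powers $w^{cm}$, so
\[g_k(q)=\omega\sqrt{\frac{2\pi}{cs}}\,e^{\frac{U_\infty}h+\frac s{24}}\Bigg(\frac1{2\pi i}\int_{\mathcal H'}e^{\frac{e^{kv}}{kh}}\sum_{m=0}^\infty\varphi_{cm}(s)e^{mv}\,dv+O\left(s^N\right)\Bigg).\]

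By \eqref{eq:Fsize}, the series $\sum\varphi_nw^n$ is bounded for $|w|^c\le h^{1/(k+1)}$. Cauchy's inequality gives
\begin{equation}\label{eq:phibound}
\varphi_{cm}(s)\ll h^{-\frac m{k+1}}
\end{equation}
uniformly in $m$. Substitute $Z=e^{kv}/(kh)$. Then $\mathcal H'$ becomes a Hankel contour that follows the negative real axis and the unit circle, truncated at $|Z|\asymp h^{-1/(k+1)}$. On it, the terms with $m\ge M:=(k+1)N$ sum to $O(h^{M/K}|Z|^{M/k})$. Hankel's formula for $1/\Gamma$ shows that the expression in parentheses is
\[\frac1k\sum_{m=0}^{M-1}\varphi_{cm}(s)\frac{(kh)^{\frac mk}}{\Gamma\left(1-\frac mk\right)}+O\big(s^{\frac Nk}\big).\]
By \eqref{eq:phibound}, the $m$-th term is $O(s^{m/K})$, so only $m\le(k+1)j$ contribute to $s^{j/k}$. This is \eqref{eq:beta}. The assertions on $\beta_\zeta(j)$ follow from $\varphi_0=1$ and the functional equation of $\Gamma$.
\end{proof}

\section{The Saddle Points}\label{sec:saddle}

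In this section, we assume that $d_0>d_1$, so that $m_0<m_1$, and we construct a path of integration. Put
\[y_1:=\begin{cases}0&\text{if }\eps_0=-1,\\ \pi/m_0&\text{if }\eps_0=1.\end{cases}\]
On the line $y=y_1$ we have $z_0=-e^{-m_0x}$. The following inequality lets us ignore all critical points above this line.

\begin{lemma}\label{lem:key}
Let $x>0$ and $\Lambda(x):=1-\dfrac{d_1(m_1-m_0)}{1+e^{m_1x}}$. Then $\Re U'(x+iy_1)<x\Lambda(x)$, and
\begin{equation}\label{eq:key}
u(x+iy)-u(x+iy_1)\le-\frac{\Lambda(x)}2\left(y^2-y_1^2\right)\qquad(y\ge y_1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma:=1/(1+e^{m_1x})$. By \eqref{eq:Uprime} and $d_0>d_1$,
\[\Re U'(x+iy_1)<x+d_1\log\frac{1+e^{-m_1x}}{1+e^{-m_0x}}=x-d_1\int_{m_0x}^{m_1x}\frac{dX}{1+e^X}\le x\Lambda(x).\]

For $X>0$, set $\Delta_X(\theta):=\Re\Li(-e^{-X+i\theta})-\Li(-e^{-X})$. This is even and $2\pi$-periodic, and
\[\Delta_X'(\theta)=\arg\left(1+e^{-X+i\theta}\right),\qquad\Delta_X''(\theta)=\frac12-\frac{1-e^{-2X}}{2|1+e^{-X+i\theta}|^2}.\]
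Hence $\Delta_X$ is nonnegative, increasing in $\theta\in[0,\pi]$, and decreasing in $X$. Also $\Delta_X''$ decreases on $[0,\pi]$, starting from $1/(1+e^X)$.

Let $E(\theta):=(2\Delta_{m_1x}(\theta)/\sigma)^{1/2}$. Since
\[\frac{E(\theta)^2}{\theta^2}=\frac2\sigma\int_0^1(1-t)\Delta_{m_1x}''(t\theta)\,dt,\]
the quotient $E(\theta)/\theta$ decreases on $(0,\pi]$, starting from $1$. As $E$ increases on $[0,\pi]$ and is even and periodic, it follows that
\begin{equation}\label{eq:subadd}
E(\theta)\le|\theta|,\qquad E(\theta+\theta')\le E(\theta)+E(\theta')\qquad(\theta,\theta'\in\R).
\end{equation}

Put $\phi:=(m_1-m_0)y_1\ge0$. Let $\theta:=\phi$ if $\eps_0=\eps_1$, and $\theta:=\phi-\pi$ otherwise. For $y=y_1+\eta$ we have $z_1=-e^{-m_1x-i(\theta+m_1\eta)}$, so the left side of \eqref{eq:key} equals
\begin{equation}\label{eq:diff}
-\frac{y^2-y_1^2}2+\frac{d_1\sigma}{2m_1}\left(E(\theta+m_1\eta)^2-E(\theta)^2\right)-\frac{d_0}{m_0}\Delta_{m_0x}(m_0\eta).
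\end{equation}
We claim that
\begin{equation}\label{eq:claim}
E(\theta+t)^2-E(\theta)^2\le E(t)^2+2\phi t\qquad(t\ge0).
\end{equation}
If $|\theta|\le\phi$, this is immediate from \eqref{eq:subadd}. Otherwise $\theta=\phi-\pi$ with $\phi<\pi/2$. Then for $t\le\pi$ we have $|\theta+t|\le|\theta|\le\pi$, so the left side is at most $0$. For $t>\pi$ it is at most $E(\pi)^2-E(\pi-\phi)^2\le2\pi\phi\le2\phi t$. This proves \eqref{eq:claim}.

Next, $E(m_1\eta)\le E(m_0\eta)+(m_1-m_0)\eta$, so the Cauchy--Schwarz inequality gives
\[\frac{E(m_1\eta)^2}{m_1}\le\frac{E(m_0\eta)^2}{m_0}+(m_1-m_0)\eta^2.\]
Together with \eqref{eq:claim}, this bounds the middle term of \eqref{eq:diff} by
\[\frac{d_1}{m_0}\Delta_{m_1x}(m_0\eta)+\frac{d_1\sigma(m_1-m_0)}2\left(\eta^2+2y_1\eta\right).\]
Since $d_1\Delta_{m_1x}\le d_0\Delta_{m_0x}$ and $\eta^2+2y_1\eta=y^2-y_1^2$, we obtain \eqref{eq:key}.
\end{proof}

On the line $y=y_1$, we have by \eqref{eq:Uprime}
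\begin{equation}\label{eq:convex}
\Re U''\ge\frac{k+1}{1+|z_1|}-\frac k{1+|z_0|}>0.
\end{equation}
Moreover $\Re U'$ is at most $(d_1-d_0)\log2+o(1)$ as $x\to0$, and tends to $\infty$ with $x$. So there is a unique $v_1=x_1+iy_1$ with $x_1>0$ and $\Re U'(v_1)=0$. Lemma \ref{lem:key} gives $\Lambda(x_1)>0$, so $u$ has Gaussian decay on the vertical ray above $v_1$. If $\eps_0=-1$, then $v_1$ is the desired saddle point. If $\eps_0=1$, we must still cross the half-strip
\[\Omega:=\{v:x>0,\ 0<y<y_1\}.\]

\begin{proposition}\label{prop:complex}
Let $\eps_0=1$. Then $U'$ has exactly one zero $v_0$ in $\Omega$. It is simple, and $\Im U(v_0)>0$. There is a polygonal path in $\overline\Omega\cap\{x>0\}$ from the real axis to $v_1$ that crosses $v_0$ in a direction of steepest descent, and on which $u<u(v_0)$ except at $v_0$.
\end{proposition}

\begin{proof}
We begin with the three edges of $\Omega$.

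On the \emph{bottom edge}, \eqref{eq:Uprime} gives $U'(x)\ge x-(d_0-d_1)\log(1-e^{-m_0x})$. So $U'$ has a positive minimum $\mu_0$, attained at some $x_*>0$.

On the \emph{top edge}, if $\Re U'\ge0$, then $\Lambda(x)>0$. Differentiating \eqref{eq:key} at $y=y_1$ then gives $\Im U'\ge\Lambda(x)y_1>0$. Thus $U'\notin[0,\infty)$ on this edge.

On the \emph{left edge}, we use parity. Since $\eps_0=1$, either $\eps=1$, in which case $d_0,d_1$ are odd and $\eps_1=1$, or $m_0$ is even and $\eps=-1$. In the latter case $d_1m_1=k+1$ is odd, so $d_0$ is even and $\eps_1=-1$. For $0<y\le y_1$ with $z_1\ne1$, equation \eqref{eq:arg} gives
\[\Im U'(iy)=\frac y2+\pi n(y),\qquad n(y):=\begin{cases}\frac{d_1-d_0}2+d_1\left\lfloor\frac{m_1y}{2\pi}\right\rfloor&\text{if }\eps_1=1,\\[.5ex] -\frac{d_0}2+d_1\left\lfloor\frac{m_1y+\pi}{2\pi}\right\rfloor&\text{if }\eps_1=-1.\end{cases}\]
Here $n(y)$ is a nondecreasing \emph{integer}, and $0<y/2\le\pi/2$. So $\Im U'(iy)\ne0$, and $u(iy)$ is strictly concave on $[0,y_1]$. Near a point $iy\ne0$ of this edge with $z_1=1$, we have $\Re U'\to-\infty$. Near $0$, we have $U'(v)=-C\log v+H(v)$, where $C>0$ and $H$ is holomorphic and real on $\R$. Thus $\Im U'=-C\arg v+O(y)<0$ for small $v\in\Omega$. By compactness, $U'\notin[0,\infty)$ at all points of $\Omega$ with small enough real part.

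Let $0\le\mu<\mu_0$, and follow $U'-\mu$ around the rectangle $x'\le x\le x''$, $0\le y\le y_1$, with $x'$ small and $x''$ large. It is positive on the bottom side and avoids $[0,\infty)$ on the rest of the boundary. Indeed, on the right side $\Im U'>0$, because $\Re U''>0$ for large $x$. It leaves the positive real axis into the upper half-plane at $x''$, and returns from the lower half-plane at $x'$. So the winding number is $1$, and $U'=\mu$ has exactly one solution $v(\mu)\in\Omega$. It is simple, and hence analytic in $\mu$. Put $v_0:=v(0)$.

For $\mu$ slightly below $\mu_0$, the open mapping theorem gives a solution of $U'=\mu$ near $x_*$. It is not real, so it or its conjugate is $v(\mu)$. Thus $v(\mu)\to x_*$ as $\mu\to\mu_0$. The derivative of $U(v(\mu))-\mu v(\mu)$ is $-v(\mu)$, and therefore
\[\Im U(v_0)=\int_0^{\mu_0}\Im v(\mu)\,d\mu>0.\]

It remains to find the path. By the above and \eqref{eq:convex}, the restriction of $u$ to $\partial\Omega$ has no local minimum other than $0$ and $v_1$. The set $\mathcal Z:=\{v\in\overline\Omega:u(v)<u(v_0)\}$ is bounded and relatively open. On each of its components, $u$ attains a minimum. Since $u$ is harmonic, this happens on $\partial\Omega$, at a local minimum of $u|_{\partial\Omega}$. So each component contains $0$ or $v_1$.

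Take a short segment through $v_0$ in the direction of steepest descent. Its two halves lie in different components of $\mathcal Z$. Otherwise, part of the segment could be completed to a Jordan curve in $\overline\Omega$ on which $u\le u(v_0)$. Its interior would contain points near $v_0$ with $u>u(v_0)$, contrary to the maximum principle. Hence one half can be joined within $\mathcal Z$ to $0$, and the other to $v_1$. As $\mathcal Z$ is relatively open, a small perturbation moves the path into $x>0$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

We now assemble the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Propositions \ref{prop:one} and \ref{prop:two}. In case (3), put $v_0:=v_1$ and take the vertical line through $v_0$ in \eqref{eq:integral}. In case (4), take the path of Proposition \ref{prop:complex}, followed by the vertical ray above $v_1$, and preceded by the mirror image of both in the real axis. The integrands are holomorphic for $x>0$, so this is allowed.

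On these paths $u$ attains its maximum only at $v_0$ and $\overline{v_0}$, which are nondegenerate critical points. By Lemma \ref{lem:key} it decays quadratically at infinity. So we may insert \eqref{eq:fasymp} and apply Laplace's method. This gives the stated expansions, with
\begin{equation}\label{eq:alpha}
\sum_{j\ge0}\alpha_v(j)s^j=\frac{e^{\kappa^2s/2}}{\sqrt{U''(v)}}\left\langle\exp\Bigg(\sum_{n\ge3}\frac{U^{(n)}(v)w^n}{n!\,h}\Bigg)\Phi(v+w)\right\rangle,
\end{equation}
where
\[\Phi(v):=e^{-\frac{\kappa v}r}\sum_{\xi^r=\eps}\gamma(\xi)\Pi\left(\xi e^{-\frac vr}\right)\sum_{n\ge0}S_n\left(\xi e^{-\frac vr}\right)s^n.\]
The bracket acts on formal series by $\langle w^{2n}\rangle:=(2n-1)!!\,(-h/U''(v))^n$ and $\langle w^{2n+1}\rangle:=0$. The root is chosen so that $i/\sqrt{U''(v)}$ points along the path. In particular,
\begin{equation}\label{eq:alpha0}
\alpha_v(0)=\frac{e^{-\kappa v/r}}{\sqrt{U''(v)}}\sum_{\xi^r=\eps}\gamma(\xi)\Pi\left(\xi e^{-\frac vr}\right).
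\end{equation}
The equation $U'(v)=0$ implies
\[\left(e^{m_1v}-\eps_1\right)^{d_1}=\left(e^{m_0v}-\eps_0\right)^{d_0}.\]
Hence $e^v$ is algebraic, and so are all the $\alpha_v(j)$.

Finally, let $c\mid K$, so that $c=ab$. If $L=K$, then $r=1$, and the sum in \eqref{eq:alpha0} is a single nonzero term. If $L=1$, fix $\xi$, put $t:=\xi e^{-v/c}$, and write the sum as $\sum_{j\bmod c}T_j$ with $T_j:=\gamma(\zeta^j\xi)\Pi(\zeta^jt)\ne0$. From the definition, $D_\rho(\rho z)=D_\rho(z)(1-z^\ell)^{1/\ell}/(1-z)$ for $|z|<1$. Combining this with \eqref{eq:gamma} and $U'(v)=0$, we get
\[\frac{T_{j+1}}{T_j}=\frac{1-\rho_0^jX}{1-\rho_1^jY},\qquad X:=t^{-k-1},\quad Y:=t^{-k},\quad\rho_0:=\zeta^{-k-1},\quad\rho_1:=\zeta^{-k}.\]
The orders of $\rho_0$ and $\rho_1$ are the coprime numbers $d_0$ and $d_1$. Since $T_c=T_0$, we have $(1-X^{d_0})^{d_1}=(1-Y^{d_1})^{d_0}$. So there is a $\theta\ne0$ with $\theta^{d_0}=1-X^{d_0}$ and $\theta^{d_1}=1-Y^{d_1}$. Then $T_j=T_0P_jQ_j$, where $P_0=Q_0=1$ and
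\[\theta P_{j+1}=\big(1-\rho_0^jX\big)P_j,\qquad\big(1-\rho_1^jY\big)Q_{j+1}=\theta Q_j.\]
These sequences have periods $d_0$ and $d_1$. By the Chinese remainder theorem, $\sum T_j=T_0\widehat P(0)\widehat Q(0)$, where $\widehat P(n):=\sum_{j\bmod d_0}P_j\rho_0^{jn}$ and $\widehat Q(n):=\sum_{j\bmod d_1}Q_j\rho_1^{jn}$. The recurrences give
\[X\widehat P(n+1)=\left(1-\theta\rho_0^{-n}\right)\widehat P(n),\qquad Y\widehat Q(n+1)=\rho_1\left(1-\theta\rho_1^n\right)\widehat Q(n).\]
If $\widehat P(0)$ or $\widehat Q(0)$ were zero, the whole transform would vanish, contrary to $P_0=Q_0=1$. Hence $\alpha_v(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noRad}]
Let $c$ be an odd prime factor of $k$ if there is one. Otherwise $4\mid k$, and we let $c=2$. Then $L=1$, $d_0=c$, $d_1=1$, $\eps_0=1$, and $c\mid K$. So Theorem \ref{thm:main} (4) applies, with nonzero leading coefficients.

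The path of Proposition \ref{prop:complex} meets the line $y=\pi/(2m_0)$. There $z_0$ is purely imaginary, so $\Re\Li(z_0)=\frac14\Li(-|z_0|^2)<0$. As $\Re\Li(z_1)\ge-\pi^2/12$, we obtain
\[u(v_0)\ge-\frac{\pi^2}8-\frac{\pi^2}{12(k+1)}\ge-\frac{7\pi^2}{48}.\]
Put $X:=1/s$. Using \eqref{eq:eta}, we find that
\begin{equation}\label{eq:osc}
G_k\big(\zeta e^{-1/X}\big)=X^{-\frac12}e^{PX}\left(C_+e^{iQX}+C_-e^{-iQX}+O\left(X^{-1}\right)\right),
\end{equation}
with $C_\pm\ne0$, $Q>0$, and $P=c^{-2}(u(v_0)+\pi^2/6)\ge\pi^2/(48k^2)$.

Suppose that $p_k(n)$ is a finite sum of terms \eqref{eq:Rterm}, up to $O(e^{\sqrt n/(2k)})$. The error contributes $O(Xe^{X/(8k^2)})$ to \eqref{eq:osc}, which is negligible since $\pi^2>6$. Because $e^{wz}=1+z\int_0^we^{w'z}dw'$, we may assume that $\lambda>0$ in each term, at the cost of polynomially bounded errors.

Consider one term, and write $\xi^{-1}\zeta=e^{-i\theta}$ with $|\theta|\le\pi$. Expand $e^{w\sqrt{n+n_0}}$ in powers of $w$, and apply the Lipschitz summation formula
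\[\sum_{n+n_0>0}(n+n_0)^{\varrho-1}e^{-(n+n_0)z}=\Gamma(\varrho)\sum_{l\in\Z}\frac{e^{2\pi iln_0}}{(z+2\pi il)^\varrho}\qquad(\varrho>1,\ \Re(z)>0)\]
with $z=s+i\theta$ and $\varrho=\lambda+1+m/2$, $m\ge0$. The summands with $\theta+2\pi l\ne0$ contribute $O(1)$ in total. If $\theta=0$, the summands with $l=0$ contribute
\[2e^{\frac{n_0}X}X^{\lambda+1}\int_0^TJ\big(w\sqrt X\big)\,d\mu(w),\qquad J(z):=\int_0^\infty t^{2\lambda+1}e^{zt-t^2}dt.\]
Integrating along the segment from $0$ to $z/2$ and then horizontally shows that
\[J(z)\ll(1+|z|)^{2\lambda+2}e^{\Re(z^2)/4}\qquad\left(|\arg z|\le\tfrac\pi4\right).\]
Consequently there is a function $\Psi$, holomorphic for $\Re(X)>1$, such that $X^{-C}e^{-CX}\Psi(X)$ is bounded there for some $C$, and such that $\Psi$ has the asymptotic \eqref{eq:osc} on the real axis.

Choose $\eta\in\{1,i\}$ with $C':=\eta C_++\overline{\eta C_-}\ne0$. The function $\eta\Psi(X)+\overline{\eta\Psi(\overline X)}$ obeys the same bound as $\Psi$. On the real axis it is real and equals
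\[2X^{-\frac12}e^{PX}\left(\Re\left(C'e^{iQX}\right)+o(1)\right).\]
So it is not identically zero, and it has a zero in every interval of length $2\pi/Q$ far enough to the right. The reciprocals of these zeros have a divergent sum. This contradicts the Blaschke condition for bounded holomorphic functions in a half-plane.
\end{proof}

\end{document}
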